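\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbar}{\overline{\mathbb C}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\diam}{diam}

\title[A sharp threshold for exceptional sets]{A sharp threshold for exceptional sets\\ of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological entropy, Hausdorff dimension, exceptional sets, Minkowski content}
\subjclass[2020]{37B40, 37C45, 37D25, 37F10, 37F35}

\begin{document}

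\begin{abstract}
Let $A$ be a subset of the Julia set of a rational map. Campos and Gelfert proved that the points whose orbit closure misses $A$ form a set of full entropy whenever the entropy of $A$ is not full. We extend this to sets $A$ of full entropy, up to a sharp threshold. Let $\mu$ be the measure of maximal entropy and $\chi$ its Lyapunov exponent. The conclusion holds if $\liminf_{r\to0}\mu(B(A,r))\log(1/r)<\chi$, and it survives adding to $A$ any set whose entropy is not full. For every rational map there is a compact set for which the limit equals $\chi$ and which meets every orbit closure.

We prove the same criterion for Hausdorff dimension when a measure of maximal dimension exists, and its sharpness for topological Collet--Eckmann maps. We also show that the dynamical dimension in the theorem of Campos and Gelfert can be replaced by the dimension of the Julia set if $A$ misses the limit sets of the critical points, but not in general.
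\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\Cbar\to\Cbar$ be a rational map of degree $d\ge2$ with Julia set $J$, and let $\mathcal O(x)=\{f^j(x)\colon j\ge0\}$. The \emph{exceptional set} of $A\subset J$ is
\[
 E^+(A):=\{x\in J\colon \overline{\mathcal O(x)}\cap A=\emptyset\}.
\]
We write $h(f,Z)$ for Bowen's topological entropy of $f|_J$ on a set $Z\subset J$. The \emph{dynamical dimension} $\DD(f)$ is the supremum of $\dimH\mu$ over the ergodic invariant probability measures $\mu$ of positive entropy. Campos and Gelfert \cite[Theorems 1.1 and 1.2]{CG1} proved, for every $A\subset J$, that
\begin{align}
 h(f,A)<\log d&\quad\Longrightarrow\quad h(f,E^+(A))=\log d,\label{CGent}\\
 \dimH A<\DD(f)&\quad\Longrightarrow\quad \dimH E^+(A)\ge\DD(f).\label{CGdim}
\end{align}
We address two questions left by these results. How large can $A$ be before the conclusions fail? And can $\DD(f)$ be replaced by $\dimH J$?

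The first question needs a finer measurement than entropy or dimension. Let $B(A,r)$ be the open $r$-neighborhood of $A$. For an invariant probability measure $\mu$ on $J$ put
\[
 \M_\mu(A):=\liminf_{r\to0}\ \mu(B(A,r))\,\log\frac1r,
 \qquad
 \chi(\mu):=\int\log|f'|\,d\mu .
\]
We call $\M_\mu(A)$ the \emph{logarithmic content} of $A$. Our first theorem holds for every rational map.

\begin{theorem}\label{thm:ent}
Let $f$ be a rational map of degree $d\ge2$ and let $\mu$ be its measure of maximal entropy.
\begin{itemize}
\item[(a)] If $A=A_0\cup A_1\subset J$, where $h(f,A_0)<\log d$ and $\M_\mu(A_1)<\chi(\mu)$, then
\[
 h(f,E^+(A))=\log d .
\]
\item[(b)] There is a compact set $A\subset J$ such that
\begin{equation}\label{sharp}
 \lim_{r\to0}\mu(B(A,r))\log\frac1r=\chi(\mu)
 \qquad\text{and}\qquad E^+(A)=\emptyset .
\end{equation}
\end{itemize}
\end{theorem}

The case $A_1=\emptyset$ of (a) is \eqref{CGent}. The extension is strict for every $f$, since there are always compact sets of entropy $\log d$ and logarithmic content zero (Proposition~\ref{prop:large}). For $f(z)=z^d$ the measure $\mu$ is normalized arc length and $\chi(\mu)=\log d$. An example is then the set of angles whose base $d$ digits vanish at all square positions, whose $d^{-n}$-neighborhood has measure $O(d^{-\sqrt n})$.

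By (b), the constant $\chi(\mu)$ cannot be increased and the inequality has to be strict, even if the lower limit is replaced by a limit. Thus a set below the threshold is avoided by orbits of full entropy, while a set at the threshold may be avoided by none. The set in (b) is explicit: for $\mu$-almost every $z$ one can take
\begin{equation}\label{Lambda}
 \Lambda_z:=\{x\in J\colon |f^j(x)-z|\ge|x-z|\text{ for all }j\ge0\},
\end{equation}
where $|x-y|$ denotes the chordal distance.

Our second theorem is the counterpart for Hausdorff dimension.

\begin{theorem}\label{thm:dim}
Let $f$ be a rational map of degree $\ge2$, and suppose that $\mu$ is an ergodic measure of positive entropy with $\dimH\mu=\DD(f)$.
\begin{itemize}
\item[(a)] If $A=A_0\cup A_1\subset J$, where $\dimH A_0<\DD(f)$ and $\M_\mu(A_1)<\chi(\mu)$, then
\[
 \dimH E^+(A)\ge\DD(f).
\]
\item[(b)] If $f$ satisfies the topological Collet--Eckmann condition, then there is a compact set $A\subset J$ satisfying \eqref{sharp}.
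\end{itemize}
\end{theorem}

The topological Collet--Eckmann maps include the hyperbolic and the Collet--Eckmann maps. For all of them $\mu$ exists and $\DD(f)=\dimH J$ \cite{PRL}, so that (a) gives full dimension.

We turn to the second question. Let $\Omega$ be the intersection of $J$ with the union of the $\omega$-limit sets of the critical points.

\begin{theorem}\label{thm:J}
Let $f$ be a rational map of degree $\ge2$ and let $A\subset J$.
\begin{itemize}
\item[(a)] If $\dimH A<\dimH J$ and $A\cap\Omega=\emptyset$, then $\dimH E^+(A)=\dimH J$.
\item[(b)] If $\dimH A<\DD(f)$ and $A$ meets every minimal subset of $\Omega$, then $\dimH E^+(A)=\DD(f)$.
\end{itemize}
\end{theorem}

If $\Omega$ is minimal, this determines $\dimH E^+(A)$ for every set $A$ covered by \eqref{CGdim}. It also shows that the hypothesis $\DD(f)=\dimH J$ in \cite[Corollary 1.3]{CG1} cannot simply be dropped. Indeed, Avila and Lyubich \cite{AL1,AL2} constructed Feigenbaum polynomials $z^2+c$ with $\DD(f)<\dimH J=2$, and for these we obtain the following.

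\begin{corollary}\label{cor:F}
Let $f(z)=z^2+c$ be a Feigenbaum polynomial with $\DD(f)<\dimH J$. Then $\dimH E^+(\{0\})=\DD(f)<\dimH J$. Moreover, there is a compact set $A\subset J$ with $\dimH A=\DD(f)$ and $E^+(A)=\emptyset$.
\end{corollary}

\medskip
We now describe earlier work. Urba\'nski \cite{U2} treated single points for expanding maps, and Abercrombie and Nair \cite{AN} treated finite sets for expanding rational maps. Dolgopyat \cite{Dol} introduced the hypothesis that $A$ has less than full entropy or dimension, in uniformly hyperbolic settings. After \cite{CG1}, results of this kind were obtained for surface diffeomorphisms by Campos and Gelfert \cite{CG2} and for average conformal systems by Qu and Wang \cite{QW}. They all assume a strict inequality between entropies or dimensions. We know of no earlier sharp criterion for sets of critical size, even for $z\mapsto z^2$.

The threshold has a combinatorial origin. The words of length $n$ on $d$ letters fall into about $d^n/n$ classes under rotation, called necklaces. If fewer words than this are forbidden, then some periodic sequence survives. Mykkeltveit \cite{My} showed that one suitably chosen word from each necklace suffices to leave no infinite sequence. Small holes that trap every orbit are also studied by Hare and Sidorov \cite{HS}. In the other direction, Miller's criterion \cite{Mi} and its entropy version by Pavlov \cite{Pa} allow a number of forbidden words of the order $d^n/n$, but with a smaller constant. Two things are added here. The survival of a positive proportion of the necklaces already forces almost full entropy, and a single compact set attains the necklace bound asymptotically at all small scales. For expanding circle maps, a one-sided version of the set \eqref{Lambda} goes back to Urba\'nski \cite{U1}.

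The paper is organized as follows. In Section~\ref{sec:ind} we use an induced map of Dobbs \cite{Dob} to represent $\mu$ by a Gibbs measure on a full shift. In Section~\ref{sec:avoid} we cut periodic words into $k$ long blocks. Below the threshold, a definite proportion of these words avoids $A_1$. Discarding those with few continuations leaves a subshift of almost full entropy, from which we remove $A_0$ with Miller's weight function. In Section~\ref{sec:trap} we estimate the neighborhoods of $\Lambda_z$, using methods for closest returns due to Collet \cite{Co}. The theorems are assembled in Section~\ref{sec:proofs}. The proofs of Theorems~\ref{thm:ent} and~\ref{thm:dim} do not use \eqref{CGent} or \eqref{CGdim}. Theorem~\ref{thm:J} is a short consequence of \eqref{CGdim} and the known dimension of the radial Julia set.

\begin{remark*}
Our results on dimension are less complete than those on entropy. If the supremum defining $\DD(f)$ is not attained, we do not obtain the lower bound $\DD(f)$ under a weaker hypothesis than that of \eqref{CGdim}. We prove sharpness of the constant only for exponentially mixing measures.
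\end{remark*}

\section{Dimension and entropy for an induced map}\label{sec:ind}

We identify $\Cbar$ with the unit sphere of $\R^3$ and measure derivatives in the spherical metric. We fix a Lipschitz constant $L\ge2$ of $f$.

\subsection{Hausdorff dimension and topological entropy}
Both quantities are monotone and countably stable. Since $f$ is locally bi-Lipschitz away from finitely many points, $\dimH f^{-1}(Z)=\dimH Z$. An ergodic measure of positive entropy has $\chi(\mu)>0$ by Ruelle's inequality, and by \cite{Ma}
\begin{equation}\label{mane}
 \dimH\mu=h_\mu(f)/\chi(\mu).
\end{equation}

From Bowen's definition \cite{Bo} we need the following. Let $s>h(f,Z)$, let $\mathcal A$ be a finite open cover of $J$, and let $N\ge1$. Then there are sets $Z_i$ covering $Z$ and integers $n_i\ge N$ such that $\sum_ie^{-sn_i}<1$ and each $f^j(Z_i)$, $0\le j<n_i$, lies in an element of $\mathcal A$. The next lemma is a variant of one half of \cite[Section 2]{CG1}.

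\begin{lemma}\label{lem:entdim}
Let $W\subset J$ be compact with $f(W)\subset W$. Suppose that $|(f^n)'|\ge ce^{\lambda n}$ on $W$ for all $n$, where $c,\lambda>0$. Then $\lambda\dimH Z\le h(f,Z)$ for every nonempty $Z\subset W$.
\end{lemma}

\begin{proof}
Given $\epsilon\in(0,\lambda)$, choose $\rho>0$ such that $|f(x)-f(y)|\ge e^{-\epsilon}|f'(x)|\,|x-y|$ whenever $x\in W$ and $|x-y|\le\rho$. If the elements of $\mathcal A$ have diameter less than $\rho$, then the sets above satisfy $\diam(Z_i\cap W)\le2c^{-1}e^{-(\lambda-\epsilon)n_i}$. Hence $\dimH Z\le s/(\lambda-\epsilon)$ for every $s>h(f,Z)$.
\end{proof}

\subsection{Measures of conformal type}
Let $p\in\R$ and $s\ge0$. A probability measure $m$ on $J$ is \emph{$(p,s)$-conformal} if $m(f(Q))=\int_Qe^p|f'|^s\,dm$ for every Borel set $Q$ on which $f$ is injective.

\begin{definition}
An ergodic invariant probability measure of positive entropy is \emph{of conformal type} if it is absolutely continuous with respect to a $(p,s)$-conformal measure for some $p\in\R$ and $s\ge0$.
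\end{definition}

\begin{theorem}[{Dobbs \cite[Definition 7 and Theorem 8]{Dob}}]\label{thm:dobbs}
Let $m$ be $(p,s)$-conformal, $s\ge0$, and let $\mu$ be ergodic with $\chi(\mu)>0$. Then $\mu\ll m$ if and only if $h_\mu(f)=p+s\chi(\mu)$. In this case there are open topological discs $U,V$ with $\overline U\subset V$ and $m(U)>0$, a countable set $I$, and for each $a\in I$ a univalent inverse branch $\gamma_a\colon V\to U$ of an iterate $f^{R(a)}$, with the following properties.
\begin{itemize}
\item We have $|\gamma_a'|<1/2$. The sets $\gamma_a(U)$ are pairwise disjoint and cover $U$ up to an $m$-null set.
\item Put $R=R(a)$ and $F=f^{R(a)}$ on $\gamma_a(U)$. Then $F$ has a unique invariant probability measure $\nu\ll m$, we have $\bar R:=\int R\,d\nu<\infty$, and for $\varphi\in L^1(\mu)$
\begin{equation}\label{spread}
 \int\sum_{0\le j<R(x)}\varphi(f^j(x))\,d\nu(x)=\bar R\int\varphi\,d\mu .
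\end{equation}
\end{itemize}
\end{theorem}

For the rest of this section and in the next, $\mu$ is of conformal type, and we write $h=h_\mu(f)$ and $\chi=\chi(\mu)$. For a word $w=a_1\dots a_n$ put $|w|=n$, $\gamma_w=\gamma_{a_1}\circ\dots\circ\gamma_{a_n}$ and $R(w)=\sum_iR(a_i)$. By Koebe's distortion theorem there is $K$ such that for all $w$ and all $x,y,y'\in\overline U$, $y\ne y'$,
\begin{equation}\label{koebe}
 K^{-1}\le\frac{|\gamma_w(y)-\gamma_w(y')|}{|\gamma_w'(x)|\,|y-y'|}\le K,
 \qquad
 \Big|\log\frac{|\gamma_w'(y)|}{|\gamma_w'(y')|}\Big|\le K|y-y'| .
\end{equation}
For $\xi=a_1a_2\ldots\in I^\N$ let $\pi(\xi)$ be the unique point of $\bigcap_n\gamma_{a_1\dots a_n}(\overline U)$. The map $\pi$ is continuous, takes values in $J\cap U$, and satisfies $\pi(w\xi)=\gamma_w(\pi(\xi))$. It is therefore injective. Its image has full measure in $U$, so we regard $m|_U$ and $\nu$ as measures on $I^\N$. We write $[w]$ for the cylinder of $w$.

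The measure $m|_U$ is fixed by the dual of the transfer operator of the potential $a\xi\mapsto-pR(a)+s\log|\gamma_a'(\pi(\xi))|$. By \eqref{koebe} this potential is summable and locally H\"older. The Ruelle--Perron--Frobenius theorem for countable alphabets \cite[Chapter 2]{MU} shows that $\nu$ is mixing and that $\rho=d\nu/dm$ is H\"older on $I^\N$ and bounded away from $0$ and $\infty$. It also gives exponential convergence of the normalized transfer operator on bounded H\"older functions. Put
\[
 \psi_w(\xi):=e^{-pR(w)}\,|\gamma_w'(\pi(\xi))|^s\,\frac{\rho(w\xi)}{\rho(\xi)} .
\]
Then $\psi_{uv}(\xi)=\psi_u(v\xi)\psi_v(\xi)$, $\sum_{|w|=n}\psi_w=1$ and $\int\psi_w\,d\nu=\nu[w]$. There is $\theta\in(0,1)$ such that, uniformly in all words and sequences,
\begin{gather}
 \psi_w(\xi)=e^{O(\theta^j)}\psi_w(\xi')\quad\text{if $\xi,\xi'$ share their first $j\ge0$ letters},\label{holder}\\
 \sum_{v\in I^n}\psi_{uv}(\xi)=(1+O(\theta^n))\,\nu[u].\label{rpf}
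\end{gather}
Indeed, the left side of \eqref{rpf} is the image of $\psi_u$ under the $n$th power of the normalized operator, and the functions $\psi_u/\nu[u]$ are bounded in H\"older norm by \eqref{holder}.

We give a word $w$ the weight $P(w):=\psi_w(w^\infty)$, where $w^\infty=www\ldots$

\begin{lemma}\label{lem:cyclic}
We have $P(uv)=P(vu)$. If $|u|\ge n$, then $\sum_{v\in I^n}P(uv)=(1+O(\theta^n))\,\nu[u]$.
\end{lemma}

\begin{proof}
The expression $P(uv)=\psi_u((vu)^\infty)\,\psi_v((uv)^\infty)$ is symmetric in $u$ and $v$. By \eqref{holder}, $P(uv)=e^{O(\theta^{|u|})}\psi_{uv}(u^\infty)$. Now apply \eqref{rpf}.
\end{proof}

\subsection{Typical blocks}\label{ss:blocks}
Given $n\ge1$ and $0<\eta<\min\{1,\chi\}$, put $\ell:=n\bar R$. Let $T=T(n,\eta)$ be the set of \emph{typical blocks}, that is, of words $w\in I^n$ such that $R(w)\le(1+\eta)\ell$ and
\[
 e^{-(\chi+\eta)\ell}\le|\gamma_w'|\le e^{-(\chi-\eta)\ell}\ \text{ on }\overline U,
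 \qquad
 e^{-(h+\eta)\ell}\le\psi_w\le e^{-(h-\eta)\ell}\ \text{ on }I^\N .
\]
We view $T^\N$ as a subset of $I^\N$ and as a full shift on the alphabet $T$. Two of its points that have exactly $j$ initial blocks in common are given the distance $b^j$, where $b:=e^{-(\chi+\eta)\ell}$. For a closed set $Y\subset T^\N$ that the block shift maps into itself, let
\[
 W(Y):=\{f^j(\pi(\xi))\colon\xi=w_1w_2\ldots\in Y,\ 0\le j<R(w_1)\}.
\]

\begin{lemma}\label{lem:blocks}
\begin{itemize}
\item[(a)] We have $\#T\le e^{(h+\eta)\ell}$, and $\sum_{w\in T}\nu[w]\to1$ as $n\to\infty$.
\item[(b)] The set $W(Y)$ is compact, $f(W(Y))\subset W(Y)$, and $W(Y)$ satisfies the hypothesis of Lemma~\ref{lem:entdim} with $\lambda=(\chi-\eta)/(1+\eta)$.
\item[(c)] For $Z\subset T^\N$ we have $\dimH Z\le\dimH\pi(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from $\sum_w\psi_w=1$. By \eqref{spread}, $\int\log|F'|\,d\nu=\bar R\chi$. Let $w$ be the initial word of length $n$ of a $\nu$-typical sequence. Birkhoff's theorem and \eqref{koebe} give $R(w)/\ell\to1$ and $\ell^{-1}\log|\gamma_w'|\to-\chi$ uniformly on $\overline U$. Hence $\ell^{-1}\log\psi_w\to-p-s\chi=-h$.

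(b) Compactness and invariance are clear, as $T$ is finite. The set contains no critical point, because the maps $\gamma_w$ are inverse branches. An orbit segment in it consists of complete blocks and at most two incomplete ones. Along a complete block $w$ the derivative is at least $e^{(\chi-\eta)\ell}\ge e^{\lambda R(w)}$.

(c) The finitely many compact sets $\pi(wT^\N)$, $w\in T$, are pairwise disjoint. By \eqref{koebe} and the chain rule, the inverse of $\pi|_{T^\N}$ is Lipschitz.
\end{proof}

\section{Expanding sets which avoid a given set}\label{sec:avoid}

The following proposition is the main step, and it is where the constant $\chi$ appears.

\begin{proposition}\label{prop:main}
Let $A_1\subset J$ satisfy $\M_\mu(A_1)<\chi$. There is $k\ge3$ such that for every sufficiently small $\eta>0$ the following holds for infinitely many $n$. There is a nonempty set $S\subset T^{k-1}$, where $T=T(n,\eta)$, such that for every $u=w_1\dots w_{k-1}\in S$:
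\begin{itemize}
\item[(i)] at least $D:=e^{(h-2k\eta)\ell}$ blocks $w\in T$ satisfy $w_2\dots w_{k-1}w\in S$;
\item[(ii)] $f^j(\pi[u])\cap A_1=\emptyset$ for $0\le j<R(w_1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\kappa\in(0,1)$ with $\M_\mu(A_1)<\kappa^2\chi$. Choose $k\ge3$ so large that for all sufficiently small $\eta$
\begin{equation}\label{choicek}
 (k-1)(\chi-\eta)-2\log L>\kappa k\chi ,
\end{equation}
and fix such an $\eta$. Let $r$ tend to $0$ along a sequence with $\mu(B(A_1,r))\log(1/r)\le\kappa^2\chi$, and put
\[
 n:=\Big\lfloor\frac{\log(1/r)}{\kappa k\chi\bar R}\Big\rfloor .
\]
With a constant $c>0$ independent of $r$ we then have
\begin{equation}\label{scales}
 \ell\,\mu(B(A_1,r))\le\kappa/k,\qquad r\ge ce^{-\kappa k\chi\ell}.
\end{equation}
All estimates below are for small $r$ in this sequence.

\smallskip\noindent\textbf{Step 1: few words meet $A_1$.}
Call $u\in I^{(k-1)n}$ \emph{good} if it lies in $T^{k-1}$ and satisfies (ii). For $u=w_1\dots w_{k-1}\in T^{k-1}$ and $j<R(w_1)\le2\ell$, we obtain from \eqref{koebe}, \eqref{choicek} and \eqref{scales} that
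\[
 \diam f^j(\pi[u])\le2K\,L^{2\ell}e^{-(k-1)(\chi-\eta)\ell}<r .
\]
If such a word is not good, then one of these sets lies in $B(A_1,r)$. Hence the function
\[
 a_1a_2\ldots\ \longmapsto\ \#\{0\le j<R(a_1\dots a_n)\colon f^j(\pi(a_1a_2\dots))\in B(A_1,r)\}
\]
is at least $1$ on $[u]$. By \eqref{spread} and the invariance of $\nu$, its integral equals $\ell\,\mu(B(A_1,r))$. With Lemma~\ref{lem:blocks}(a) this gives
\begin{equation}\label{bad}
 \sum_{u\text{ not good}}\nu[u]\le\frac\kappa k+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 2: many cyclic words avoid $A_1$.}
Write a word of length $kn$ as $k$ blocks of length $n$, and consider its $k$ rotations by whole blocks. Let $G$ be the set of words all of whose rotations begin with a good word. Then $G\subset T^k$, and $G$ is invariant under rotation. By Lemma~\ref{lem:cyclic}, the total weight $P$ of $I^{kn}$ is $1+o(1)$. By the same lemma and \eqref{bad}, the words for which a given rotation does not begin with a good word have total weight at most $\kappa/k+o(1)$. Therefore
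\[
 \sum_{w\in G}P(w)\ge1-\kappa-o(1).
\]
Each $w\in T^k$ has $P(w)\le e^{-k(h-\eta)\ell}$. Consequently
\begin{equation}\label{sizeG}
 \#G\ge\frac{1-\kappa}2\,e^{k(h-\eta)\ell}
 >k\,e^{(kh-(k+1)\eta)\ell}\ge kD\,(\#T)^{k-1}.
\end{equation}

\smallskip\noindent\textbf{Step 3: pruning.}
We use the usual deletion argument for finding a subgraph of large minimum degree. Start from $G$. As long as some $u\in T^{k-1}$ is the beginning of at least one but fewer than $D$ remaining words, delete these words together with their rotations. Each $u$ is used at most once and causes fewer than $kD$ deletions. By \eqref{sizeG}, the process ends with a nonempty rotation invariant set $G^*\subset G$.

Let $S$ be the set of those $u\in T^{k-1}$ that begin a word of $G^*$. They are good, which gives (ii). For $u=w_1\dots w_{k-1}\in S$ there are at least $D$ blocks $w$ with $uw\in G^*$. For each of them the rotation $w_2\dots w_{k-1}ww_1$ lies in $G^*$, so $w_2\dots w_{k-1}w\in S$. This proves (i).
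\end{proof}

Let $X_S\subset T^\N$ be the set of sequences in which any $k-1$ consecutive blocks form a word of $S$. The next lemma is a quantitative form of Dolgopyat's theorem \cite[Theorem 1]{Dol}. Its proof uses the weight function of Miller \cite{Mi}. In it, lengths of words are counted in blocks.

\begin{lemma}\label{lem:miller}
Let $\emptyset\ne S\subset T^{k-1}$ satisfy {\rm(i)} with $D>4$. Let $Z\subset T^\N$ satisfy $\dimH Z<\log(D/4)/\log(1/b)$. Then there is a closed set $Y\subset X_S\setminus Z$, mapped into itself by the block shift, with
\[
 \dimH Y\ge\log(D/2)/\log(1/b).
\]
\end{lemma}

\begin{proof}
Put $\beta=D/4$. By hypothesis, $Z$ is covered by the cylinders of a family $\mathcal F$ of words over $T$ with $\sum_{u\in\mathcal F}\beta^{-|u|}<\beta^{-k}/k$. Let $Y$ consist of the sequences in $X_S$ that contain no word of $\mathcal F$. Only its dimension needs to be estimated.

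For a word $v$ over $T$ put $\Phi(v)=\sum\beta^{i-|u|}$. The sum runs over the pairs $(u,i)$ with $u\in\mathcal F$ and $1\le i\le|u|$ such that $v$ ends with the first $i$ blocks of $u$. If $|v|<k$, then $\Phi(v)<1$. If $\Phi(v)<1$, then $v$ does not end with a word of $\mathcal F$, and
\[
 \sum_{w\in T}\Phi(vw)=\beta\,\Phi(v)+\beta\sum_{u\in\mathcal F}\beta^{-|u|}<2\beta .
\]
In that case fewer than $D/2$ blocks $w$ have $\Phi(vw)\ge1$. Starting from a word of $S$, we can therefore append at every step any one of at least $D/2$ blocks while respecting $S$ and keeping $\Phi<1$. All sequences obtained in this way lie in $Y$. Splitting mass equally at each step gives a probability measure on $Y$ whose cylinders of length $j$ have mass $O((D/2)^{-j})$. The mass distribution principle finishes the proof.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\mu$ be of conformal type and let $A=A_0\cup A_1\subset J$ with $\M_\mu(A_1)<\chi(\mu)$. Suppose that $h(f,A_0)<h_\mu(f)$ or that $\dimH A_0<\dimH\mu$. Then
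\[
 h(f,E^+(A))\ge h_\mu(f)\qquad\text{and}\qquad\dimH E^+(A)\ge\dimH\mu .
\]
\end{theorem}

\begin{proof}
Take $k$ from Proposition~\ref{prop:main}. For small $\eta>0$ put
\[
 \delta(\eta):=\frac{h-3k\eta}{\chi+\eta},\qquad\lambda(\eta):=\frac{\chi-\eta}{1+\eta}.
\]
As $\eta\to0$, these tend to $\dimH\mu$ and $\chi$, by \eqref{mane}. So if $\eta$ is small, then $\delta(\eta)>0$ and at least one of the numbers $\dimH A_0$ and $h(f,A_0)/\lambda(\eta)$ is less than $\delta(\eta)$. Take $n$ and $S$ as in the proposition, with $n$ so large that $\log(D/4)\ge(h-3k\eta)\ell$. By Lemmas~\ref{lem:entdim} and~\ref{lem:blocks}(b), in both cases
\[
 \dimH\big(A_0\cap W(T^\N)\big)<\delta(\eta)\le\log(D/4)/\log(1/b).
\]

Let $Z$ be the set of $\xi=w_1w_2\ldots\in T^\N$ with $f^j(\pi(\xi))\in A_0$ for some $0\le j<R(w_1)$. Then $\pi(Z)$ lies in a finite union of iterated preimages of $A_0\cap W(T^\N)$. Hence $\dimH Z<\delta(\eta)$ by Lemma~\ref{lem:blocks}(c), and Lemma~\ref{lem:miller} provides a set $Y$.

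The compact forward invariant set $W(Y)$ misses $A_1$ by property (ii), and it misses $A_0$ because $Y\cap Z=\emptyset$. Thus $W(Y)\subset E^+(A)$. By Lemmas~\ref{lem:blocks} and~\ref{lem:entdim},
\[
 \dimH W(Y)\ge\dimH Y\ge\delta(\eta),\qquad h(f,W(Y))\ge\lambda(\eta)\delta(\eta).
\]
Now let $\eta\to0$.
\end{proof}

\section{Sets which meet every orbit closure}\label{sec:trap}

The set $\Lambda_z$ defined in \eqref{Lambda} is compact. For any $x\in J$, a point of $\overline{\mathcal O(x)}$ that is nearest to $z$ belongs to $\Lambda_z$. Hence
\begin{equation}\label{empty}
 E^+(\Lambda_z)=\emptyset\qquad\text{for every }z .
\end{equation}
In this section $\mu$ is an ergodic measure of positive entropy, so it has no atoms and $\chi=\chi(\mu)>0$. We assume that $\mu$ is \emph{exponentially mixing}: there are $C$ and $\theta\in(0,1)$ such that
\begin{equation}\label{mix}
 \Big|\int\psi\cdot(\varphi\circ f^j)\,d\mu-\int\psi\,d\mu\int\varphi\,d\mu\Big|
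 \le C\theta^j\|\psi\|_{\rm Lip}\|\varphi\|_\infty
\end{equation}
for Lipschitz $\psi$ and bounded measurable $\varphi$. We will prove the following.

\begin{theorem}\label{thm:trap}
For $\mu$-almost every $z$ we have $\displaystyle\limsup_{r\to0}\mu(B(\Lambda_z,r))\log\frac1r\le\chi(\mu)$.
\end{theorem}

We write $B_t(x)$ for the closed ball of radius $t$ about $x$. Call a function $\delta(t)\ge0$ \emph{negligible} if, for some $c>0$, we have $\delta(t)\le\exp(-\log^c(1/t))$ for all small $t$. This property is preserved by sums, positive powers, multiplication by powers of $\log(1/t)$, and substitutions $t\mapsto Ct^a$ with $a>0$. A negligible function is summable along the sequence $2^{-i}$.

\begin{lemma}\label{lem:negl}
The following functions are negligible:
\[
 M(t):=\sup_{x\in\Cbar}\mu(B_t(x)),\qquad
 \Delta(t):=\sup_{j\ge1}\mu\{x\colon|f^j(x)-x|\le t\}.
\]
\end{lemma}

\begin{proof}
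Apply \eqref{mix} to a bump function. If $a$ is large, $t$ is small and $j\ge j(t):=\lceil a\log(1/t)\rceil$, then for every Borel set $Q$
\begin{equation}\label{bump}
 \mu(B_t(x)\cap f^{-j}Q)\le\mu(B_{2t}(x))\,\mu(Q)+t^3 .
\end{equation}
The ball of radius $tL^{-j}$ about $x$ lies in $B_t(x)\cap f^{-j}B_t(f^j(x))$. Therefore $M(tL^{-j(t)})\le M(2t)^2+t^3$. So there is $q\ge2$ with $M(t^q)\le M(t)^2+t$ for small $t$, and $N(t)=M(t)+2\sqrt t$ satisfies $N(t^q)\le N(t)^2$. As $\mu$ has no atoms, $N(t)\to0$ as $t\to0$. Hence $N(t_0^{q^i})\le\exp(-2^i)$ for some $t_0$ and all $i$. By monotonicity, $M$ is negligible.

Let $\{x_i\}$ be a maximal $t$-separated subset of the sphere. It has $O(t^{-2})$ points, and the balls $B_{2t}(x_i)$ have bounded overlap. For $j\ge j(t)$, \eqref{bump} gives
\[
 \mu\{x\colon|f^j(x)-x|\le t\}\le\sum_i\mu\big(B_t(x_i)\cap f^{-j}B_{2t}(x_i)\big)\le C(M(2t)+t).
\]
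If $1\le j<j(t)$, choose a multiple $j'$ of $j$ in $[j(t),2j(t))$. The triangle inequality gives $|f^{j'}(x)-x|\le L^{2j(t)}|f^j(x)-x|$. It follows that $\Delta(tL^{-2j(t)})\le C(M(2t)+t)$.
\end{proof}

For $z\in J$ and $t\in\R$ put $H_z(t)=\mu\{x\colon|x-z|\le t\}$.

\begin{lemma}\label{lem:typz}
Almost every $z$ has the following properties.
\begin{itemize}
\item[(a)] The function $w_z(\epsilon):=\sup_t\,(H_z(t+\epsilon)-H_z(t))$ is negligible.
\item[(b)] $H_z(t)\ge t^3$ for all small $t>0$.
\item[(c)] For every $q\in\N$ and all small $t>0$,
\[
 \mu\Big(B_t(z)\cap\bigcup_{1\le j\le\log^q(1/t)}f^{-j}B_t(z)\Big)\le H_z(t)\log^{-q}(1/t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $|x-z|$ and $|y-z|$ differ by at most $\epsilon$, then the scalar product in $\R^3$ satisfies $|(x-y)\cdot z|\le2\epsilon$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
 \Big(\int w_z(\epsilon)^2\,d\mu(z)\Big)^2
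 \le\mu^4\{(x,y,z,z')\colon|(x-y)\cdot z|\le2\epsilon,\ |(x-y)\cdot z'|\le2\epsilon\}.
\]
The pairs $(z,z')$ with $|z\times z'|\le\sqrt\epsilon$ have measure at most $2M(C\sqrt\epsilon)$. For any other pair and any $x$, the two inequalities confine $y$ to the $C\sqrt\epsilon$-neighborhood of a line through $x$. This neighborhood meets the sphere inside two balls of radius $C'\epsilon^{1/4}$. So $\int w_z(\epsilon)^2\,d\mu(z)$ is negligible. Now apply Markov's inequality and the Borel--Cantelli lemma along $\epsilon=2^{-i}$, and use that $w_z$ is monotone.

(b) The set of $z$ with $H_z(t)\le8t^3$ is covered by $O(t^{-2})$ balls of radius $t$ centered in it, so it has measure $O(t)$. Apply the Borel--Cantelli lemma along $t=2^{-i}$.

(c) Let $Q_i$ be the set of $x$ with $|f^j(x)-x|\le2^{1-i}$ for some $1\le j\le(i+1)^q$. For $2^{-i-1}<t\le2^{-i}$, the set in (c) lies in $B_t(z)\cap Q_i$. By the maximal inequality that follows from Besicovitch's covering theorem, the points $z$ with
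\[
 \mu(B_t(z)\cap Q_i)>(i+1)^{-q}H_z(t)\quad\text{for some }t
\]
form a set of measure at most $C(i+1)^q\mu(Q_i)\le C(i+1)^{2q}\Delta(2^{1-i})$. This is summable in $i$, and the Borel--Cantelli lemma applies.
\end{proof}

Fix such a point $z$ and put $\phi(x)=|x-z|$. Note that $H_z$ is continuous by (a). For a ball $B$ centered at $z$ let
\[
 p_j(B):=\mu\{y\colon f^i(y)\notin B\text{ for }0\le i<j\}.
\]
By (a) we can fix $q\in\N$ such that $\epsilon_n:=\exp(-\log^qn)$ satisfies $w_z(\epsilon_n)\le n^{-5}$ for large $n$. Put
\[
 g:=\lceil\log^{q+1}n\rceil,\qquad u_n:=\frac{g\log^2n}n,\qquad\delta_n:=\Big(\frac{\log n}4\Big)^{-q-4},
\]
so that $nu_n\delta_n\to0$. Let $Q'$ be a set of the form $\{t<\phi\le t'\}$. Its indicator agrees, outside a set of measure $2n^{-5}$, with a $(1/\epsilon_n)$-Lipschitz function with values in $[0,1]$. Hence \eqref{mix} gives, for large $n$, all such $Q'$ and all Borel sets $Q$,
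\begin{equation}\label{indep}
 |\mu(Q'\cap f^{-g}Q)-\mu(Q')\mu(Q)|\le n^{-4}.
\end{equation}
This includes the balls centered at $z$ and their complements.

\begin{lemma}\label{lem:hit}
Let $n$ be large, let $B=B_t(z)$ with $t>0$, and put $u=\mu(B)$.
\begin{itemize}
\item[(a)] If $u\ge u_n$, then $p_n(B)\le2n^{-3}$.
\item[(b)] If $u\le2u_n$, then $p_j(B)\le e^{-uj}+2\delta_n$ for all $j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider only the times that are multiples of $g$. Applying \eqref{indep} repeatedly to the complement of $B$, we get $p_n(B)\le(1-u)^{\lfloor n/g\rfloor}+n^{-3}\le2n^{-3}$.

(b) Lemma~\ref{lem:typz}(b) gives $t\le n^{-1/4}$. By part (c) of that lemma, with exponent $q+4$, the set $B'$ of points of $B$ that return to $B$ within $g$ steps has measure at most $u\delta_n$. By invariance of $\mu$,
\[
 p_j(B)-p_{j+1}(B)=\mu\{y\in B\colon f^i(y)\notin B\text{ for }1\le i\le j\}.
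\]
The set on the right contains every $y\in B\setminus B'$ for which the first $j$ points of the orbit of $f^g(y)$ miss $B$. So \eqref{indep} gives
\[
 p_{j+1}(B)\le(1-u)\,p_j(B)+u\delta_n+n^{-4}.
\]
Starting from $p_0(B)=1$, we obtain $p_j(B)\le(1-u)^j+\delta_n+jn^{-4}$.
\end{proof}

The next lemma says that the first of $n$ iterates is the one nearest to $z$ with probability at most about $1/n$, even if a small error is allowed.

\begin{lemma}\label{lem:record}
For $\alpha>0$ let $E_n:=\{y\colon\phi(f^j(y))\ge\phi(y)-e^{-\alpha n}\text{ for }0\le j\le n\}$. Then $\limsup_{n\to\infty}n\,\mu(E_n)\le1$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and put $N=\lceil nu_n/\tau\rceil$. For $1\le i\le N+1$ choose a ball $B^i$ centered at $z$ with measure $i\tau/n$. Since $w_z(\epsilon_n)<\tau/n$, consecutive radii differ by more than $\epsilon_n$, and $\epsilon_n>e^{-\alpha n}$ for large $n$. So if $i\ge2$ and $y\in E_n\setminus B^i$, then the orbit of $y$ misses $B^{i-1}$ up to time $n$. By \eqref{indep} and Lemma~\ref{lem:hit},
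\begin{align*}
 \mu(E_n)&\le\mu(B^2)+\sum_{i=2}^N\Big(\mu(B^{i+1}\setminus B^i)\,p_{n-g}(B^{i-1})+n^{-4}\Big)+p_n(B^N)\\
 &\le\frac{2\tau}n+\frac1n\sum_{i\ge1}\tau e^{-i\tau(1-g/n)}+\frac{2N\tau\delta_n}n+Nn^{-4}+2n^{-3}.
\end{align*}
The last sum is at most $(1-g/n)^{-1}$, and $N\tau\delta_n\to0$. Hence $\limsup_n n\,\mu(E_n)\le1+2\tau$, and $\tau$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Let $\eta>0$. For small $c>0$, the Lipschitz function $\psi=\log\max\{|f'|,c\}$ satisfies $\chi\le\int\psi\,d\mu<\chi+\eta$. Write $S_j\psi$ for its Birkhoff sums and put
\[
 \Gamma_n:=\{y\in J\colon S_j\psi(y)\le n(\chi+2\eta)\text{ for all }j\le n\}.
\]
We first show that
\begin{equation}\label{LD}
 \mu(J\setminus\Gamma_n)=O(n^{-2}),
\end{equation}
using Gordin's martingale decomposition as in \cite{Me}. Let $\bar\psi=\psi-\int\psi\,d\mu$ and let $\mathcal P$ be the adjoint of $\varphi\mapsto\varphi\circ f$. The functions $\mathcal P^j\bar\psi$ are uniformly bounded, and by \eqref{mix} they decay exponentially in $L^1(\mu)$. So $\zeta=\sum_{j\ge1}\mathcal P^j\bar\psi$ lies in $L^6(\mu)$. The function $\bar\psi+\zeta-\zeta\circ f$ is annihilated by $\mathcal P$, so its Birkhoff sums are sums of reverse martingale differences. Burkholder's inequality gives $\|S_j\bar\psi\|_6\le C\sqrt j$. Hence $\mu\{S_j\bar\psi>\eta n\}=O(n^{-3})$ uniformly in $j\le n$, which proves \eqref{LD}.

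Choose $\rho>0$ such that $|f(x)-f(y)|\le e^{\psi(y)+\eta}|x-y|$ whenever $|x-y|\le\rho$. For small $r$ put $n=\lfloor\log(1/r)/(\chi+4\eta)\rfloor$. If $y\in\Gamma_n$ and $|x-y|<r$, then by induction on $j$
\begin{equation}\label{shadow}
 |f^j(x)-f^j(y)|\le re^{n(\chi+3\eta)}\le e^{-\eta n}\qquad(0\le j\le n).
\end{equation}
If in addition $x\in\Lambda_z$, then $\phi(f^j(y))\ge\phi(y)-2e^{-\eta n}$ for these $j$. Thus $B(\Lambda_z,r)\cap\Gamma_n\subset E_n$, with $\alpha=\eta/2$. Lemma~\ref{lem:record} and \eqref{LD} give $\mu(B(\Lambda_z,r))\le(1+o(1))/n$. So the upper limit in the theorem is at most $\chi+4\eta$.
\end{proof}

The same estimates produce sets of critical size to which Theorem~\ref{thm:general} applies.

\begin{proposition}\label{prop:large}
If $\mu$ is of conformal type and exponentially mixing, then there is a compact set $A\subset J$ with
\[
 \M_\mu(A)=0,\qquad h(f,A)\ge h_\mu(f),\qquad\dimH A\ge\dimH\mu .
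\]
\end{proposition}

\begin{proof}
With $z$ as above, put $C_t=\Lambda_z\cap\{\phi\ge t\}$ for $t>0$. Let $r$ be small and let $n$ be as in \eqref{shadow}. Then the orbits of the points of $B(C_t,r)\cap\Gamma_n$ miss $B_{t/2}(z)$ up to time $n$. By Lemma~\ref{lem:hit}(a) and \eqref{LD},
\begin{equation}\label{Ct}
 \lim_{r\to0}\mu(B(C_t,r))\log\frac1r=0 .
\end{equation}
Theorem~\ref{thm:general} and \eqref{empty} now force $h(f,\Lambda_z\setminus C_t)\ge h_\mu(f)$ and $\dimH(\Lambda_z\setminus C_t)\ge\dimH\mu$ for every $t>0$.

Put $t_1=1$ and proceed by induction. By countable stability there is $t_i'\in(0,t_i)$ such that $K_i=\Lambda_z\cap\{t_i'\le\phi\le t_i\}$ has entropy at least $h_\mu(f)-1/i$ and dimension at least $\dimH\mu-1/i$. By \eqref{Ct} and Lemma~\ref{lem:negl} there is $t_{i+1}\in(0,t_i'/2)$ with
\[
 \big(\mu(B(C_{t_i'},t_{i+1}))+M(2t_{i+1})\big)\log(1/t_{i+1})<1/i .
\]
The compact set $A=\{z\}\cup\bigcup_iK_i$ lies in $C_{t_i'}\cup B_{t_{i+1}}(z)$ for every $i$. Hence $\M_\mu(A)=0$.
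\end{proof}

\begin{remark*}
By \eqref{Ct}, the set $\Lambda_z$ is a countable union of compact sets of logarithmic content zero. So Theorem~\ref{thm:general} does not extend to countable unions of sets $A_1$. Nor can the content be replaced by the corresponding Hausdorff measure. For the $d$th power map, each $C_t$ consists of points whose orbits miss an arc, so it has dimension less than $1$. Thus $\Lambda_z$ has zero Hausdorff measure for every gauge $r\log^q(1/r)$, although $E^+(\Lambda_z)$ is empty.
\end{remark*}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
The measure of maximal entropy is ergodic, has entropy $\log d$, and has constant Jacobian $d$ \cite{FLM,Ly}. It is thus $(\log d,0)$-conformal, and (a) follows from Theorem~\ref{thm:general}.

This measure satisfies \eqref{mix}, see \cite[Chapter 1]{DS}. Let $A=\Lambda_z$ with $z$ as in Theorem~\ref{thm:trap}. Then $E^+(A)=\emptyset$ by \eqref{empty}, and the upper limit in \eqref{sharp} is at most $\chi(\mu)$. The lower limit is at least $\chi(\mu)$, since otherwise $E^+(A)$ would be nonempty by Theorem~\ref{thm:general}.
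\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The number $\DD(f)$ is the least $s>0$ for which a $(0,s)$-conformal measure $m$ exists \cite[Section 12.3]{PU}. By \eqref{mane} we have $h_\mu(f)=\DD(f)\chi(\mu)$, so $\mu\ll m$ by Theorem~\ref{thm:dobbs}. Hence $\mu$ is of conformal type, and (a) follows from Theorem~\ref{thm:general}.

For a topological Collet--Eckmann map, Przytycki and Rivera-Letelier \cite[Theorems A--C]{PRL} proved that there is exactly one invariant probability measure absolutely continuous with respect to $m$, and that it satisfies \eqref{mix}. This measure is $\mu$, and (b) follows as in the previous proof.
\end{proof}

A point $x\in J$ is \emph{radial} if there is $\rho>0$ such that, for infinitely many $n$, the ball of radius $\rho$ about $f^n(x)$ pulls back univalently along the orbit of $x$. The set of radial points has Hausdorff dimension $\DD(f)$; see \cite[Section 1]{Re} for this fact and its history. Put $J_\Omega:=\{x\in J\colon\omega(x)\subset\Omega\}$.

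\begin{lemma}\label{lem:radial}
We have $\dimH(J\setminus J_\Omega)\le\DD(f)$.
\end{lemma}

\begin{proof}
Let $x\in J$ and $y\in\omega(x)\setminus\Omega$. Since $f(\omega(x))=\omega(x)$ and $f(\Omega)\subset\Omega$, the point $y$ has an infinite backward orbit in $\omega(x)\setminus\Omega$. Suppose that all points of this backward orbit lay on critical orbits. Then $y=f^n(c)$ for some critical point $c$ and infinitely many $n$, so $y\in\Omega$, a contradiction. Hence $\omega(x)$ contains a point outside the closure of the critical orbits. All pullbacks of a small ball about this point are univalent, so $x$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
(a) If $\DD(f)=\dimH J$, the claim is \eqref{CGdim}. Otherwise, Lemma~\ref{lem:radial} gives $\dimH J_\Omega=\dimH J$. Since $A\cap\Omega=\emptyset$, we have
\[
 J_\Omega\setminus\bigcup_{j\ge0}f^{-j}(A)\subset E^+(A).
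\]
The set removed has dimension $\dimH A<\dimH J$, so the left side has dimension $\dimH J$.

(b) For $x\in J_\Omega$, the set $\omega(x)$ contains a minimal subset of $\Omega$ and therefore meets $A$. Thus $E^+(A)\subset J\setminus J_\Omega$, and Lemma~\ref{lem:radial} gives $\dimH E^+(A)\le\DD(f)$. The opposite inequality is \eqref{CGdim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
For a Feigenbaum polynomial, $\Omega=\omega(0)$ is a minimal Cantor set containing $0$ \cite{Mc}. Theorem~\ref{thm:J}(b) gives $\dimH E^+(\{0\})=\DD(f)$. The compact set $A=\Lambda_0$ lies in $\{0\}\cup E^+(\{0\})$, so $\dimH A\le\DD(f)$. By \eqref{empty} we have $E^+(A)=\emptyset$, and then \eqref{CGdim} forces $\dimH A=\DD(f)$.
\end{proof}

\end{document}
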